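\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\MF}{\mathsf{M}_F^{\infty}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Viso}{\mathcal{V}^{\mathrm{iso}}_{\C}}
\newcommand{\Vgr}{\mathcal{V}^{\mathrm{gr}}_{\C}}
\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
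\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Integral Higher Twisted $K$-Groups]{Integral Higher Twisted $K$-Groups of\\ Simply-Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Pennig determined the rationalised equivariant $K$-theory of $SU(n)$ twisted by a symmetric exponential functor, and conjectured that their answer is valid over $\Z$. We prove this conjecture. We also extend the integral computation to every compact, simple, simply-connected Lie group $G$, with the twist pulled back along any non-trivial representation. The $K$-theory is torsion-free and concentrated in degree $\dim(G)$, where it is the quotient of a localisation of $R(G)$ by an explicit ideal with free conormal module. For functors that are not symmetric the same holds away from an explicit finite set of primes, and this restriction is sharp in rank two. Applied to classical twists, the method proves Gepner's conjecture that the integral Verlinde ring is a global complete intersection, for all $G$ and all levels.
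\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}
Throughout, $G$ is a compact, simple and simply-connected Lie group of rank $\ell$, acting on itself by conjugation. Freed, Hopkins and Teleman \cite{FHT} identified its classically twisted equivariant $K$-theory with the Verlinde ring $R_k(LG) = R(G)/I_k$ of positive energy representations of the loop group at level $k$. This ring appears in degree $\dim(G) \equiv \ell \pmod 2$, and the other $K$-group vanishes.

Classical twists are bundles of compact operators. Dadarlat and Pennig \cite{DP} obtained operator-algebraic models for higher twists by allowing other fibres, such as stabilised UHF-algebras. Equivariant higher twists over a ring of formal power series were studied by Teleman \cite{Te}. Evans and Pennig \cite{EP1} gave a construction without a formal parameter: an exponential functor $F$, that is, a functor turning direct sums into tensor products, defines an equivariant Fell bundle $\cE$ over $SU(n)$. They computed $K_*^{SU(n)}(C^*\cE)$ for $n=2$, and its rationalisation for $n=3$. In \cite[Thm.~3.11]{EP2}, building on work of Adem, Cantarero and G\'omez \cite{ACG}, they treated all $n$ rationally. For non-trivial symmetric $F$ and $G = SU(n)$ they found
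\begin{equation} \label{eqn:EP}
\begin{aligned}
	K^G_{n-1}(C^*\cE) \otimes \Q &\cong \big(R_F(G)/(q_0/\Delta, \dots, q_{n-2}/\Delta)\big) \otimes \Q\ ,\\
	K^G_{n}(C^*\cE) \otimes \Q &= 0\ .
\end{aligned}
\end{equation}
Here $R_F(G) = R(G)[F(\C^n)^{-1}]$, the $q_i$ are the determinants \eqref{eqn:qi} below and $\Delta$ is the Vandermonde determinant. Their proof averages over the Weyl group. In \cite[Sec.~1.2]{EP2} they conjectured that \eqref{eqn:EP} holds without tensoring with $\Q$.

The ideal in \eqref{eqn:EP} has $\ell = n-1$ generators. For other groups the corresponding property is a long-standing question even for classical twists. Gepner's conjecture \cite{Ge}, in the form stated in \cite{D1,D2}, asserts that $I_k$ is always generated by $\ell$ elements. It was proved in types $A$ and $C$ by Bouwknegt and Ridout \cite{BR} and in rank two by Andersen \cite{An}. For general $G$, Douglas bounded the number of generators independently of $k$ \cite{D1} and gave explicit presentations \cite{D2}, which outside types $A$ and $C$ have more than $\ell$ relations.

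\subsection{Results in this paper}
Let $\rho \colon G \to SU(n)$ be any non-trivial representation, with weights $\mu_1, \dots, \mu_n$ for a maximal torus $\bT$. Let $F$ be an exponential functor whose character $F(t) \in \Z[t]$ is not constant. Write $R_F(H) = R(H)[F(\rho)^{-1}]$ for closed subgroups $H \subseteq G$, and let $\theta$ be the highest root. The $R_F(G)$-module $R_F(\bT)$ is free. We define the \emph{higher fusion ideal} $J_F \subseteq R_F(G)$ to be the ideal generated by the coordinates of the single element
\[
	\frac{1 - \prod_{j=1}^n F(e^{\mu_j})^{\mu_j(\theta^\vee)}}{1 - e^{\theta}} \ \in R_F(\bT)\ .
\]
For symmetric $F$ our main result, Thm.~\ref{thm:main}, states that
\begin{equation} \label{eqn:main-intro}
	K^G_{\ell}(C^*(\rho^*\cE)) \cong R_F(G)/J_F\ , \qquad K^G_{\ell+1}(C^*(\rho^*\cE)) = 0\ .
\end{equation}
Moreover, $R_F(G)/J_F$ is torsion-free of finite rank, and $J_F/J_F^2$ is a free module of rank $\ell$ over it. For the standard representation of $SU(n)$ the ideal $J_F$ is generated by the $q_i/\Delta$, so the conjecture of Evans and Pennig follows (Cor.~\ref{cor:SUn}).

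We also treat functors that are not symmetric. For these, \eqref{eqn:main-intro} holds after inverting the primes modulo which $F(t)$ is a non-zero constant. Symmetric functors have no such primes (Lem.~\ref{lem:symmetric}). In rank two each such prime produces torsion in $K^G_{\ell+1}$ (Prop.~\ref{prop:sharp}), so without symmetry the integral statement fails already for $SU(3)$.

The algebraic part of the proof covers the classical twists at all levels as well. Together with theorems of Serre, Mohan Kumar and Mandal on ideals in polynomial rings, it shows that $I_k$ is generated by $\ell$ elements for every $G$ and every $k$ (Cor.~\ref{cor:Gepner}). This last step is not constructive, and we make no claim about the existence of a fusion potential in general.

As in \cite{FHT,Me,D1,ACG,EP2}, we start from a complex of affine Weyl group invariants indexed by the faces of the alcove. Two observations replace the averaging argument. First, central elements of the group ring of the affine Weyl group annihilate the cohomology. A valuation argument shows that their zero locus has codimension at least $\ell$, which forces exactness below the top degree. Second, modulo $J_F$ the complex coincides with the untwisted one, whose cohomology is known from work of Brylinski and Zhang \cite{BZ}. This determines $J_F/J_F^2$.

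\vspace{3mm}

Section~2 recalls the twists and their local trivialisations. In Section~3 we identify the $E_2$-page of the spectral sequence, compute it and deduce the main theorem. Section~4 gives explicit generators for $SU(n)$ and $Sp(n)$ and the proof of Gepner's conjecture.

\section{Equivariant higher twists over simply-connected groups}
Let $\Viso$ be the groupoid of finite-dimensional Hilbert spaces and unitaries. Let $\Vgr$ be the groupoid of finite-dimensional super-Hilbert spaces and even unitaries.

\begin{definition}
An \emph{exponential functor} is a continuous functor $F \colon \Viso \to \Vgr$ with natural, associative and unital isomorphisms $\tau_{V,V'} \colon F(V \oplus V') \to F(V) \otimes F(V')$ and $F(0) \to \C$, such that the $S^1$-representation $F(\C)$ has no negative weights. It is \emph{symmetric} if $\tau$ intertwines the flip of direct summands with the graded flip of tensor factors.

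The \emph{character} $F(t) = \sum_{i=0}^d a_i t^i \in \Z[t]$, with $a_d \neq 0$, is the supertrace of $t \in S^1$ on $F(\C)$. We always assume that $F$ is \emph{non-trivial}, meaning $d > 0$. We write $c_F$ for the product of the primes $p$ such that $F(t)$ is a non-zero constant modulo $p$. These primes divide $a_d$.
\end{definition}

Symmetry is part of the definition in \cite[Def.~2.1]{EP2}, but not in \cite{EP1}, where the functors are purely even. By naturality of $\tau$, a unitary with eigenvalues $t_1, \dots, t_n$ acts on $F(\C^n)$ with supertrace $F(t_1) \cdots F(t_n)$.

\begin{lemma} \label{lem:symmetric}
If $F$ is symmetric, then $F(t)F(-t) = F(t^2)$. In particular, $a_d = (-1)^d$ and $c_F = 1$.
\end{lemma}

\begin{proof}
The unitary $g = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0\end{smallmatrix}\right)\left(\begin{smallmatrix} t^2 & 0 \\ 0 & 1\end{smallmatrix}\right)$ has eigenvalues $\pm t$, so $F(g)$ has supertrace $F(t)F(-t)$. By symmetry, $\tau$ identifies $F(g)$ with $U \otimes 1$ followed by the graded flip, where $U$ is the action of $t^2$ on $F(\C)$. Let $(v_i)$ be a homogeneous basis of $F(\C)$. The only diagonal entries of this operator that can be non-zero belong to the even vectors $v_i \otimes v_i$, and they equal $(-1)^{|v_i|}U_{ii}$. Hence its supertrace is $F(t^2)$. Comparing leading coefficients gives $(-1)^d a_d^2 = a_d$.
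\end{proof}

\begin{example} \label{ex:functors}
With their natural gradings, $\extp^{\rm top}$ and $\extp^*$ are symmetric, with characters $-t$ and $1-t$. Their tensor products are symmetric too. The purely even functor $\extp^*$ has character $1+t$. It is not symmetric, but still has $c_F = 1$. The functor $F^X(V) = \bigoplus_m X_\C^{\otimes m} \otimes \extp^m V$ of \cite[Ex.~2.2]{EP2} has character $1 - \dim(X)\,t$. For $\dim(X) \geq 2$ it has $c_F > 1$, so it is not symmetric.
\end{example}

\subsection{The Fell bundle and its local trivialisations} \label{subsec:Fell}
We recall the construction of \cite[Sec.~3 and 4]{EP1} and \cite[Sec.~2.2]{EP2}, phrased so that no symmetry is needed. Let $\MF = \End(F(\C^n))^{\otimes \infty}$. For a subspace $V \subseteq \C^n$, moving brackets gives an isomorphism
\begin{align*}
	\varphi_V \colon \MF &\cong \End(F(V) \otimes F(V^\perp))^{\otimes \infty} \\
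	&\cong \End(F(V)) \otimes \End(F(V^\perp) \otimes F(V))^{\otimes \infty} \cong \End(F(V)) \otimes \MF\ ,
\end{align*}
where the first step uses $\tau_{V,V^\perp}$ and the last uses $\tau_{V^\perp,V}$. For symmetric $F$ this is the shift used in \cite{EP2}. It makes $F(V) \otimes \MF$ a graded $\MF$-$\MF$ Morita equivalence, depending continuously and equivariantly on $V$. For $V \perp V'$, associativity of $\tau$ identifies $(\mathrm{id} \otimes \varphi_{V'}) \circ \varphi_V$ with $\varphi_{V \oplus V'}$.

Let $Y$ be the space of pairs $(g,r) \in SU(n) \times (0,1)$ such that $e^{2\pi i r}$ is not an eigenvalue of $g$, and let $Y^{[2]}$ be its fibre square over $SU(n)$. For $(g,r,r') \in Y^{[2]}$ with $r \leq r'$, let $E(g,r,r')$ be the sum of the eigenspaces of $g$ with eigenvalues $e^{2\pi i x}$, $r<x<r'$. Put
\[
	\cE_{(g,r,r')} = F(E(g,r,r')) \otimes \MF\ .
\]
With the multiplication induced by $\tau$, these bimodules extend to a saturated equivariant Fell bundle $\cE \to Y^{[2]}$ by \cite[Thm.~3.3 and Cor.~3.6]{EP1}. The grading is carried along as an action of $\Z/2\Z$.

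Now fix a non-trivial representation $\rho \colon G \to SU(n)$. Let $A = C^*(\rho^*\cE)$ be the section algebra of the pullback, a graded $G$-$C(G)$-algebra, and let $K_i^G(A) = KK^i_G(\C,A)$. We write $A(X)$ for its restriction to a locally closed invariant subset $X \subseteq G$. Only the following properties will be used.
\begin{enumerate}[(E1)]
\item For closed $H \subseteq G$ we have $K_0^H(\MF) = R_F(H)$ and $K_1^H(\MF) = 0$, by continuity of $K$-theory \cite[Sec.~2.1]{EP2}. Here a graded representation is identified with its even part minus its odd part.
\item Let $X$ be closed and invariant, and suppose that $e^{2\pi i r}$ is not an eigenvalue of any element of $\rho(X)$. The compactly supported sections of $(g,x) \mapsto \cE_{(\rho(g),x,r)}$ complete to a graded, equivariant, $C(X)$-linear Morita equivalence $\sfX_r$ between $A(X)$ and $C(X,\MF)$. See \cite[Lem.~4.3]{EP1}; this is a case of the equivalence theorem \cite[Thm.~6.4]{MW}.
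\item If $r<r'$ are both as in (E2), then $\sfX_{r'}$ is the tensor product of $\sfX_r$ with the bimodule of sections of $g \mapsto \cE_{(\rho(g),r,r')}$ over $X$. The isomorphism is the multiplication of the saturated bundle $\cE$.
\end{enumerate}
By (E2) the algebra $A$ is nuclear. The Choi--Effros theorem and averaging over $G \times \Z/2\Z$ therefore show that restriction to a closed invariant subset is equivariantly semi-split, and so gives a six-term exact sequence.

\section{The spectral sequence with integer coefficients}
Let $\liet$ be the Lie algebra of $\bT$, let $\Lambda = \ker(\exp) \subset \liet$ be the coroot lattice and let $P = \Hom(\Lambda,\Z)$. Then $R(\bT) = \Z[P]$, and $R(G) = \Z[P]^W$ is a polynomial ring over $\Z$ in $\ell$ variables. Denote the simple roots by $\alpha_1, \dots, \alpha_\ell$ and the fundamental weights by $\omega_1, \dots, \omega_\ell$. Put $\alpha_0 = -\theta$ and $\varpi = \omega_1 + \dots + \omega_\ell$.

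The group $\Waff = \Lambda \rtimes W$ acts on $\liet$ by $(\lambda,w)\xi = w\xi + \lambda$. The alcove $\Delta^\ell$ is a fundamental domain, and the reflections in its walls are $s_1, \dots, s_\ell \in W$ and $s_0 = (\theta^\vee, s_\theta)$. The alcove parametrises the conjugacy classes through a map $\pi \colon G \to \Delta^\ell$. For $\xi \in \Delta^\ell$ the stabiliser $\tW_\xi \subset \Waff$ is generated by the $s_i$ that fix $\xi$. It projects isomorphically onto the Weyl group $W_\xi \subseteq W$ of the centraliser $G_\xi$ of $\exp(\xi)$. This centraliser is connected, so $R(G_\xi) = R(\bT)^{W_\xi}$. All three groups depend only on the open face containing $\xi$.

We will need the $R(G)$-linear map
\[
	D \colon R(\bT) \to R(G)\ , \qquad D(x) = \frac{\sum_{w \in W} \det(w)\, w(x)}{\sum_{w \in W} \det(w)\, e^{w\varpi}}\ .
\]
For dominant $\nu$ it sends $e^{\nu+\varpi}$ to the irreducible character $\chi_\nu$. The $R(G)$-module $R(\bT)$ is free of finite rank \cite{St}. The pairing $(x,x') \mapsto D(xx')$ is perfect, i.e.\ it identifies this module with its dual; see \cite[Prop.~1.6]{KL} or \cite[Sec.~5]{HLS}.

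The next definition lets us treat higher and classical twists together.

\begin{definition}
Let $0 \neq f \in R(G)$, $R = R(G)[f^{-1}]$ and $S = R(\bT)[f^{-1}]$. A \emph{twisting datum} $(f,\psi)$ is given by a $W$-equivariant homomorphism $\psi \colon \Lambda \to GL_1(S)$ such that
\[
	y = \frac{1 - \psi(\theta^\vee)}{1 - e^\theta}
\]
lies in $S$. Its \emph{ideal} $J \subseteq R$ is generated by the coordinates of $y$ in an $R$-basis of $S$. Equivalently, $J$ is the smallest ideal with $y \in JS$. We write $M$ for $S$ equipped with the $R$-linear $\Waff$-action $(\lambda,w) \cdot x = \psi(\lambda)\, w(x)$.
\end{definition}

\begin{example} \label{ex:data}
(a) Suppose that $F(\rho) = \prod_j F(e^{\mu_j})$ is non-zero. Let $f$ be a non-zero integer multiple of it, and put
\[
	\psi_F(\lambda) = \prod_{j=1}^n F(e^{\mu_j})^{\mu_j(\lambda)}\ .
\]
This is equivariant because $W$ permutes the weights. We have $\psi_F(\theta^\vee) = u/s_\theta(u)$, where $u$ is the product of the factors with $\mu_j(\theta^\vee) > 0$. Since $1-e^\theta$ divides $u - s_\theta(u)$, we get $y \in S$. For $f = F(\rho)$ the ideal of this datum is $J_F$.

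(b) Let $k \geq 0$ and $h = k + h^\vee$, where $h^\vee$ is the dual Coxeter number. The basic inner product gives an embedding $\Lambda \to P$, $\lambda \mapsto \lambda^\flat$, with $(\theta^\vee)^\flat = \theta$. The \emph{level $k$ datum} is $f=1$, $\psi_k(\lambda) = e^{h\lambda^\flat}$.

(c) For any $f$ there is the \emph{untwisted datum} $\psi = 1$.
\end{example}

We have $F(\rho) = 0$ exactly when $F(1) = 0$ and $0$ is a weight of $\rho$. In that case the first page of the spectral sequence in Lem.~\ref{lem:E2} vanishes, as does $R_F(G)$, and there is nothing to prove. We assume $F(\rho) \neq 0$ from now on.

\subsection{Bredon cohomology}
A triangulation of $\Delta^\ell$ by affine simplices extends to a $\Waff$-invariant triangulation of $\liet$, with chain complex $C_*(\liet)$. For a simplex $\sigma \subseteq \Delta^\ell$ write $\tW_\sigma$, $W_\sigma$, $G_\sigma$ for the groups attached to its interior points. Then $C_m(\liet) = \bigoplus_{\dim \sigma = m} \Z[\Waff/\tW_\sigma]$. For a twisting datum we define
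\[
	C^m(\psi) = \Hom_{\Waff}(C_m(\liet), M) = \bigoplus_{\sigma \subseteq \Delta^\ell,\ \dim \sigma = m} M^{\tW_\sigma}\ .
\]
This is a complex of $R$-modules in degrees $0, \dots, \ell$, whose differential consists of signed inclusions. Extend $\psi$ to a ring homomorphism $\Z[\Lambda] \to S$, let $\varepsilon \colon \Z[\Lambda] \to \Z$ be the augmentation, and consider the ideal
\[
	\fa = \big(\psi(z) - \varepsilon(z) \ \big|\ z \in \Z[\Lambda]^W\big) \subseteq R\ .
\]

\begin{lemma} \label{lem:homotopy}
Up to $R$-linear homotopy equivalence, $C^*(\psi)$ is independent of the triangulation. Multiplication by any element of $\fa$ is $R$-linearly null-homotopic on $C^*(\psi)$.
\end{lemma}

\begin{proof}
Let $H = \tW_\xi$ with $\xi \in \Delta^\ell$. This finite group fixes a vertex of $\Delta^\ell$, and the linear contraction of $\liet$ to that vertex is $H$-equivariant. By equivariant cellular approximation, the augmented complex $C_*(\liet) \to \Z$ has an $H$-equivariant contraction. It therefore stays exact after applying $\Hom_{\Waff}(\Z[\Waff/H], -) = (-)^H$.

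This is the lifting property needed in the usual comparison of projective resolutions. Hence, for any two triangulations, each endomorphism of $\Z$ lifts to a $\Waff$-equivariant map between their chain complexes, uniquely up to equivariant homotopy. The first claim follows by lifting the identity.

An element $z \in \Z[\Lambda]^W$ is central in $\Z[\Waff]$. Thus $z - \varepsilon(z)$ acts on $C_*(\liet)$ by an equivariant chain map lifting $0$, and this map is equivariantly null-homotopic. On $C^*(\psi)$ it induces multiplication by $\psi(z) - \varepsilon(z)$. All induced maps are $R$-linear, because the action on $M$ is.
\end{proof}

For the standard representation of $SU(n)$ and symmetric $F$, the next statement is contained in \cite[Lem.~3.4]{EP2}. A fine triangulation gives a direct proof in general.

\begin{lemma} \label{lem:E2}
Let $f = F(\rho)$. There is a spectral sequence of $R(G)$-modules converging to $K^G_{m+q}(A)$ with $E_2^{m,q} = H^m(C^*(\psi_F))$ for $q$ even and $E_2^{m,q} = 0$ for $q$ odd.
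\end{lemma}

\begin{proof}
Call $r \in (0,1)$ \emph{admissible} for a closed simplex $\sigma$ if $\mu_j(\xi) - r \notin \Z$ for all $j$ and all $\xi \in \sigma$. By compactness we can triangulate $\Delta^\ell$ so that every simplex has an admissible value. Filtering $G$ by the preimages of the skeleta gives a spectral sequence with
\[
	E_1^{m,q} = \bigoplus_{\dim \sigma = m} K^G_{m+q}\big(A(\pi^{-1}(\mathring{\sigma}))\big)\ , \qquad \pi^{-1}(\mathring{\sigma}) \cong G/G_\sigma \times \mathring{\sigma}\ .
\]
Orient the simplices. If $r$ is admissible for $\sigma$, then $\sfX_r$, Bott periodicity and the induction isomorphism identify the summand of $\sigma$ with $K_q^{G_\sigma}(\MF)$. By (E1) this vanishes for odd $q$. For even $q$ we obtain an isomorphism $\kappa_{\sigma,r}$ from the summand to $R_F(G_\sigma) = S^{W_\sigma}$.

Let $r<r'$ both be admissible for $\sigma$. The space $V = E(\rho(\exp \xi),r,r')$ is the sum of the weight spaces with $\mu_j(\xi) \in (r,r') + \Z$, so it is independent of $\xi \in \sigma$. By (E3), the map $\kappa_{\sigma,r'}\kappa_{\sigma,r}^{-1}$ is induced by the $G_\sigma$-equivariant bimodule $F(V) \otimes \MF$. It is $R(G_\sigma)$-linear and sends $1$ to $F(V)$. Since $R_F(G_\sigma)$ is a localisation of $R(G_\sigma)$, it follows that $\kappa_{\sigma,r'} = F(V)\,\kappa_{\sigma,r}$.

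Now consider the unit
\[
	u_{\sigma,r} = \prod_{j=1}^n F(e^{\mu_j})^{\lfloor \mu_j(\xi) - r \rfloor} \in GL_1(S)\ ,
\]
which is also independent of $\xi \in \sigma$. It satisfies $u_{\sigma,r} = F(V)\,u_{\sigma,r'}$. Therefore $\kappa_\sigma = u_{\sigma,r}\,\kappa_{\sigma,r}$ does not depend on $r$. For $\gamma = (\lambda,w) \in \tW_\sigma$ we have $w\xi + \lambda = \xi$, and hence
\[
	\gamma \cdot u_{\sigma,r} = \prod_{j=1}^n F(e^{\mu_j})^{\mu_j(\lambda) + \lfloor \mu_j(w\xi) - r \rfloor} = u_{\sigma,r}\ .
\]
Thus $\gamma \cdot (u_{\sigma,r}\,x) = u_{\sigma,r}\,w(x)$, and $\kappa_\sigma$ is an isomorphism onto $u_{\sigma,r}S^{W_\sigma} = M^{\tW_\sigma}$.

By naturality, the component of $d_1$ with target $\sigma'$ can be computed over the closed set $\pi^{-1}(\sigma')$. Choose $r$ admissible for $\sigma'$, and hence for all its faces. Over this set, $\sfX_r$ identifies our spectral sequence with the untwisted one of Segal \cite{Se}, with coefficients in $\MF$. In terms of $\kappa_{\sigma,r}$ and $\kappa_{\sigma',r}$, the component coming from a face $\sigma$ is therefore the incidence sign times the inclusion $S^{W_\sigma} \subseteq S^{W_{\sigma'}}$. Since $u_{\sigma,r} = u_{\sigma',r}$, the maps $\kappa_\sigma$ identify $(E_1^{*,q},d_1)$ with $C^*(\psi_F)$ for even $q$.
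\end{proof}

From now on we triangulate $\Delta^\ell$ by its own faces.

\subsection{Demazure operators}
For classical twists the terms of $C^*(\psi)$ are twisted representation modules, which Douglas \cite{D1} showed to be free. We describe them as images of explicit projections, which also allows us to compare different twists.

\begin{lemma} \label{lem:Demazure}
Let $(f,\psi)$ be a twisting datum with ideal $J$.
\begin{enumerate}[\normalfont (a)]
\item Each $C^m(\psi)$ is a finitely generated projective $R$-module.
\item $C^*(\psi) \otimes_R R/J \cong C^*(1) \otimes_R R/J$ as complexes.
\item $H^\ell(C^*(\psi)) \cong R/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0 \leq i \leq \ell$ and $x \in M$ put
\[
	\partial_i(x) = \frac{x - e^{-\alpha_i}\,(s_i \cdot x)}{1 - e^{-\alpha_i}}\ .
\]
Write $\partial_i'$ for the same operators with $\psi = 1$. These are the ordinary Demazure operators, and they preserve $S$. We have
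\begin{equation} \label{eqn:Demazure}
	\partial_i = \partial_i' \quad (i \neq 0)\ , \qquad \partial_0(x) = \partial_0'(x) + e^\theta\, y\, s_\theta(x)\ .
\end{equation}
So each $\partial_i$ is an $R$-linear endomorphism of $S$, and $\partial_i = \partial_i'$ on $S/JS$.

Let $\sigma$ be a face of $\Delta^\ell$. The $\alpha_i$ with $s_i \in \tW_\sigma$ form a system of simple roots for $G_\sigma$. Let $s_{i_1} \cdots s_{i_N}$ be a reduced word for the longest element of $\tW_\sigma$, and put $\partial_\sigma = \partial_{i_1} \cdots \partial_{i_N}$. Demazure's formula \cite{De} states that, for $\psi = 1$,
\begin{equation} \label{eqn:Weyl}
	\partial_\sigma(x) = \sum_{\gamma \in \tW_\sigma} \gamma \cdot \Big( x \prod_{\beta} (1 - e^{-\beta})^{-1} \Big)\ ,
\end{equation}
where $\beta$ runs over the positive roots of $G_\sigma$. Let $L$ be the fraction field of $S$. By linear independence of automorphisms, \eqref{eqn:Weyl} is an identity in the skew group ring $L \rtimes \tW_\sigma$. The $\psi$-twisted action also makes $L$ a module over this ring, so \eqref{eqn:Weyl} holds for every $\psi$. Hence $\partial_\sigma$ takes values in $M^{\tW_\sigma}$. It is the identity on this submodule, because each of its factors is.

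Thus $M^{\tW_\sigma}$ is a direct summand of the free $R$-module $S$, which proves (a). Moreover, $M^{\tW_\sigma} \otimes_R R/J$ embeds into $S/JS$ as the image of $\partial_\sigma$. By \eqref{eqn:Demazure} this image is the same as for $\psi = 1$. The differentials are signed inclusions, so (b) follows.

For (c), note that $H^\ell(C^*(\psi)) = S/\sum_{i=0}^\ell M^{s_i}$. The map $D$ kills every element fixed by a reflection in $W$. Modulo $\sum_{i \geq 1} \Z[P]^{s_i}$ we have $e^{s_i\nu} = -e^\nu$, and $e^\nu = 0$ if $s_i\nu = \nu$. The quotient is therefore spanned by the $e^{\nu + \varpi}$ with $\nu$ dominant, and $D$ maps these to the basis $(\chi_\nu)$ of $R(G)$. After localising, $D$ induces an isomorphism $S/\sum_{i \geq 1} S^{s_i} \cong R$. Hence $H^\ell(C^*(\psi)) \cong R/D(M^{s_0})$. The image of $\partial_0'$ is fixed by $s_\theta$, so \eqref{eqn:Demazure} gives
\begin{equation} \label{eqn:J}
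	D(M^{s_0}) = D(\partial_0 S) = D(yS) = \{ \phi(y) \mid \phi \in \Hom_R(S,R)\} = J\ .
\end{equation}
The third equality holds because the pairing defined by $D$ is perfect.
\end{proof}

\subsection{Valuations and regular sequences}
We call a twisting datum \emph{non-degenerate} if, for every prime $\fq \subset S$ containing all $\psi(\lambda) - 1$ with $\lambda \in \Lambda$, the fraction field of $S/\fq$ is algebraic over its prime field.

\begin{lemma} \label{lem:nondeg}
The data $(c_F F(\rho), \psi_F)$ and $(1,\psi_k)$ are non-degenerate.
\end{lemma}

\begin{proof}
Let $\fq$ be such a prime, $L$ the fraction field of $S/\fq$ and $L_0$ its prime field. The field $L$ is generated by the elements $e^\nu$. For $\psi_k$ these are roots of unity, since $h\Lambda^\flat$ has finite index in $P$.

Now consider $\psi_F$. Since $c_F$ and the $F(e^{\mu_j})$ are invertible in $L$, the image of $F(t)$ in $L_0[t]$ is neither zero nor constant. Let $d_- \geq 0$ and $d_+ > 0$ be its lowest and highest exponents.

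Suppose that some $e^\nu$ is transcendental over $L_0$. As $L$ is finitely generated, there is a valuation $v \colon L^\times \to \Z$, trivial on $L_0^\times$, with $v(e^\nu) \neq 0$. The map $\mu \mapsto v(e^\mu)$ is a non-zero element $\lambda \in \Hom(P,\Z) = \Lambda$. We have $v(F(e^\mu)) = d_-\,\mu(\lambda)$ if $\mu(\lambda) > 0$, and $v(F(e^\mu)) = d_+\,\mu(\lambda)$ if $\mu(\lambda) < 0$. Applying $v$ to the equation $\psi_F(\lambda) = 1$ for this particular $\lambda$ gives
\[
	0 = d_- \sum_{\mu_j(\lambda) > 0} \mu_j(\lambda)^2 + d_+ \sum_{\mu_j(\lambda) < 0} \mu_j(\lambda)^2\ .
\]
The weights of $\rho$ span $\liet^*$ and sum to zero, so $\mu_j(\lambda) < 0$ for some $j$. The right hand side is therefore positive, a contradiction.
\end{proof}

The following proof uses a standard depth argument, of the kind found in the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{prop} \label{prop:acyclic}
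For a non-degenerate datum, $H^m(C^*(\psi)) = 0$ for $m \neq \ell$. The group $R/J$ is torsion-free of finite rank, and every prime containing $J$ has height at least $\ell$.
\end{prop}

\begin{proof}
Let $\fp \supseteq \fa$ be a prime of $R$. Choose a prime $\fq$ of the finite extension $S$ lying over it. For $\lambda \in \Lambda$, with corresponding basis element $[\lambda] \in \Z[\Lambda]$, the polynomial $\prod_{w \in W}(X - [w\lambda])$ has coefficients in $\Z[\Lambda]^W$. Therefore
\[
	\prod_{w \in W} (X - \psi(w\lambda)) \equiv (X-1)^{|W|} \pmod{\fq}\ ,
\]
which implies $\psi(\lambda) - 1 \in \fq$. By non-degeneracy, the fraction field of $R/\fp$ is algebraic over its prime field.

Let $B$ be either $R$ or $R/pR$ for a prime number $p$, and put $C = C^*(\psi) \otimes_R B$. We claim that $H^m(C) = 0$ for $m < \ell$. If $\fa B = B$, then $C$ is contractible by Lem.~\ref{lem:homotopy}. Suppose that $\fa B \neq B$. The ring $B$ is a localisation of a polynomial ring in $\ell$ variables over $\Z$ or $\mathbb{F}_p$. By the first paragraph, every prime containing $\fa B$ has height at least $\ell$. Since $B$ is Cohen--Macaulay, $\fa B$ contains a regular sequence $x_1, \dots, x_\ell$.

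Put $C_{(i)} = C/(x_1, \dots, x_i)C$. The terms of $C$ are projective, so there are exact sequences
\[
	0 \to C_{(i-1)} \xrightarrow{\ x_i\ } C_{(i-1)} \to C_{(i)} \to 0\ .
\]
By Lem.~\ref{lem:homotopy} the map $x_i$ is zero on cohomology, so the connecting maps are surjective. Hence $H^m(C)$ is a quotient of $H^{m-\ell}(C_{(\ell)})$, which is zero for $m<\ell$. This proves the claim.

The case $B = R$ is the first assertion. The case $B = R/pR$, the exact sequence
\[
	H^{\ell-1}(C^*(\psi)/p) \to H^\ell(C^*(\psi)) \xrightarrow{\ p\ } H^\ell(C^*(\psi))
\]
and Lem.~\ref{lem:Demazure}(c) show that $R/J$ has no $p$-torsion. Finally, $\fa$ annihilates $H^\ell(C^*(\psi))$, so $\fa \subseteq J$. This gives the bound on heights. It also shows that the finitely generated $\Q$-algebra $(R/J) \otimes \Q$ is Artinian, hence finite-dimensional.
\end{proof}

\subsection{The conormal module}
The next lemma is essentially the algebraic form of the theorem of Brylinski and Zhang \cite{BZ} that $K_G^*(G)$ is the algebra of differential forms on $R(G)$. We prove the version that we need.

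\begin{lemma} \label{lem:untwisted}
The $R$-module $H^m(C^*(1))$ is free of rank $\binom{\ell}{m}$.
\end{lemma}

\begin{proof}
Localisation is exact, so we may take $f = 1$. Decomposing $P$ into $W$-orbits gives $M = \bigoplus_\nu \Z[W/W^\nu]$, where $\nu$ runs over the dominant weights and $W^\nu$ is the stabiliser of $\nu$. Taking the coefficient of $e^\nu$ identifies the corresponding summand of $C^*(1)$ with the cellular cochain complex of $\liet/(\Lambda \rtimes W^\nu) = \bT/W^\nu$.

Let $\supp(\nu) = \{1 \leq i \leq \ell \mid \nu(\alpha_i^\vee) > 0\}$. The group $W^\nu$ is generated by the remaining simple reflections. So the characters $e^{\omega_i}$ with $i \in \supp(\nu)$ define a map
\[
	\bT/W^\nu \to (S^1)^{\supp(\nu)}\ .
\]
This is a fibre bundle, because the identity component of the fixed subgroup $\bT^{W^\nu}$ acts compatibly on both spaces, and transitively on the base. The fibre is $\bT'/W^\nu$, where the integral lattice of the torus $\bT'$ is spanned by the simple coroots $\alpha_i^\vee$ with $i \notin \supp(\nu)$. Such a quotient is a product of alcoves, hence contractible. It follows that $H^m(\bT/W^\nu;\Z)$ injects into $H^m(\bT;\Z) = \extp^m P$. The image has the basis $\omega_I = \bigwedge_{i \in I}\omega_i$, for $I \subseteq \supp(\nu)$ with $|I| = m$.

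Restriction from $\Waff$ to $\Lambda$ gives an $R(G)$-linear map
\[
	H^m(C^*(1)) \to H^m(\bT;\Z[P])^W = \big(\Z[P] \otimes \extp^m P\big)^W\ .
\]
By the previous paragraph it is injective, and its image has the $\Z$-basis
\[
	\eta_{\nu,I} = \sum_{w \in W/W^\nu} w(e^\nu \otimes \omega_I)\ , \qquad \nu \text{ dominant},\ I \subseteq \supp(\nu),\ |I| = m\ .
\]
Put $\varpi_I = \sum_{i \in I}\omega_i$. The condition $I \subseteq \supp(\nu)$ says that $\nu - \varpi_I$ is dominant. Comparing highest terms, we see that $\chi_{\nu - \varpi_I}\,\eta_{\varpi_I,I} - \eta_{\nu,I}$ is an integer combination of elements $\eta_{\nu',I'}$ with $\nu' < \nu$ in the dominance order. Only finitely many dominant weights lie below $\nu$, so the products $\chi_{\nu-\varpi_I}\,\eta_{\varpi_I,I}$ form a $\Z$-basis as well. Hence the $\eta_{\varpi_I,I}$ with $|I| = m$ form an $R(G)$-basis.
\end{proof}

\begin{prop} \label{prop:conormal}
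For a non-degenerate datum, $J/J^2 \cong (R/J)^\ell$. At each prime containing it, $J$ is generated by a regular sequence of length $\ell$. Globally, $J$ is generated by $\ell+1$ elements.
\end{prop}

\begin{proof}
By Lem.~\ref{lem:Demazure} and Prop.~\ref{prop:acyclic}, $C^*(\psi)$ is a projective resolution of $R/J$. Using Lem.~\ref{lem:Demazure}(b) we obtain
\[
	J/J^2 \cong \Tor_1^R(R/J,R/J) \cong H^{\ell-1}\big(C^*(1) \otimes_R R/J\big)\ .
\]
The bounded complex $C^*(1)$ has projective terms and free cohomology, so it is homotopy equivalent to its cohomology. By Lem.~\ref{lem:untwisted} the last module is therefore $(R/J)^\ell$.

Lift a basis to $g_1, \dots, g_\ell \in J$. By Nakayama's lemma these elements generate $J$ at every prime containing $J$. They form a regular sequence there by the bound on heights. The ideal $J/(g_1, \dots, g_\ell)$ of $R/(g_1, \dots, g_\ell)$ is finitely generated and equal to its square, so it is principal.
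\end{proof}

Combining these results gives the main theorem.

\begin{theorem} \label{thm:main}
Let $G$ be compact, simple and simply-connected of rank $\ell$, let $\rho \colon G \to SU(n)$ be a non-trivial representation and let $F$ be a non-trivial exponential functor. If $F$ is symmetric, or more generally if $c_F = 1$, then the following statements hold.
\begin{enumerate}[\normalfont (a)]
\item As $R(G)$-modules,
\[
	K^G_\ell(C^*(\rho^*\cE)) \cong R_F(G)/J_F \qquad \text{and} \qquad K^G_{\ell+1}(C^*(\rho^*\cE)) = 0\ .
\]
\item The abelian group $R_F(G)/J_F$ is torsion-free of finite rank.
\item $J_F/J_F^2 \cong (R_F(G)/J_F)^\ell$. The ideal $J_F$ is a local complete intersection and is generated by $\ell+1$ elements.
\end{enumerate}
For general $F$ the same statements hold after tensoring with $\Z[1/c_F]$.
\end{theorem}

\begin{proof}
Tensor the spectral sequence of Lem.~\ref{lem:E2} with $\Z[1/c_F]$. Its even rows then belong to the datum $(c_F F(\rho),\psi_F)$, whose ideal is $J_F[1/c_F]$ and which is non-degenerate by Lem.~\ref{lem:nondeg}. By Prop.~\ref{prop:acyclic} the $E_2$-page is concentrated in the column $m = \ell$. So there are no further differentials and no extension problems, and (a) follows from Lem.~\ref{lem:Demazure}(c). Parts (b) and (c) are Prop.~\ref{prop:acyclic} and Prop.~\ref{prop:conormal}. Symmetric functors have $c_F = 1$ by Lem.~\ref{lem:symmetric}.
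\end{proof}

In rank two, none of the primes dividing $c_F$ can be omitted.

\begin{prop} \label{prop:sharp}
If $\ell = 2$ and $p$ is a prime dividing $c_F$, then $K^G_{\ell+1}(C^*(\rho^*\cE))$ contains a submodule isomorphic to $R(G)/pR(G)$.
\end{prop}

\begin{proof}
Take $f = F(\rho)$ and $C = C^*(\psi_F)$. Modulo $p$ we have $F(t) \equiv a_0 \not\equiv 0$. Hence $S/pS = \mathbb{F}_p[P]$ and $R/pR = R(G)/pR(G)$. Since $\sum_j \mu_j = 0$, we also have $\psi_F \equiv 1$. As $\mathbb{F}_p[P]$ is a domain, it follows that $y \in pS$, i.e.\ $J_F \subseteq pR$. Lem.~\ref{lem:Demazure}(b) and Lem.~\ref{lem:untwisted} now give $H^0(C/p) \cong R/pR$.

The group $H^0(C)$ is torsion-free and vanishes after inverting $c_F$, so it is zero. The connecting map $H^0(C/p) \to H^1(C)$ is therefore injective. For $\ell = 2$ the spectral sequence has three columns and zero odd rows, so it degenerates at $E_2$ and $K_1^G(A) \cong H^1(C)$.
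\end{proof}

This applies, for example, to $G = SU(3)$ and the functors $F^X$ of Ex.~\ref{ex:functors} with $\dim(X) \geq 2$.

\section{Generators and links to loop group representations}

\subsection{The groups $SU(n)$ and $Sp(n)$}
Let $G = SU(n)$ with its standard representation, so that $R(\bT) = \Z[t_1, \dots, t_n]/(t_1 \cdots t_n - 1)$. The determinants appearing in \eqref{eqn:EP} are
\begin{equation} \label{eqn:qi}
	q_i = \det \begin{pmatrix}
		F(t_1)\,t_1^i & \cdots & F(t_n)\,t_n^i \\
		t_1^{n-2} & \cdots & t_n^{n-2} \\
		\vdots & & \vdots \\
		1 & \cdots & 1
	\end{pmatrix}\ , \qquad 0 \leq i \leq n-2\ .
\end{equation}
Division with remainder in $R(G)[t]$ defines $b_0, \dots, b_{n-1} \in R(G)$ by
\[
	F(t) \equiv b_0 + b_1t + \dots + b_{n-1}t^{n-1} \mod (t-t_1) \cdots (t-t_n)\ .
\]

\begin{corollary} \label{cor:SUn}
We have $J_F = (b_1, \dots, b_{n-1}) = (q_0/\Delta, \dots, q_{n-2}/\Delta)$. Hence, for every non-trivial symmetric exponential functor,
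\[
	K^G_{n-1}(C^*\cE) \cong R_F(G)/(q_0/\Delta, \dots, q_{n-2}/\Delta)\ , \qquad K^G_n(C^*\cE) = 0\ .
\]
\end{corollary}

\begin{proof}
Here $e^\theta = t_1/t_n$ and $\psi_F(\theta^\vee) = F(t_1)/F(t_n)$. Multiplying $y$ by a unit of $S$ does not change the ideal, so we may replace it by
\[
	\frac{F(t_1) - F(t_n)}{t_1 - t_n} = \sum_{i+j \leq n-2} b_{i+j+1}\, t_1^i t_n^j\ .
\]
The monomials $t_1^{m_1} \cdots t_n^{m_n}$ with $0 \leq m_i \leq n-i$ form a basis of $R(\bT)$ over $R(G)$. After interchanging $t_2$ and $t_n$, this basis contains all monomials in the sum. This proves the first equality.

Let $h_m$ be the complete symmetric polynomials, with $h_m = 0$ for $m<0$. By linearity of \eqref{eqn:qi} in the first row,
\[
	q_i/\Delta = \sum_{j=0}^{n-1} b_j\, h_{i+j-n+1} = b_{n-1-i} + h_1b_{n-i} + \dots + h_i b_{n-1}\ .
\]
This system is unitriangular, so the two families generate the same ideal already in $R(G)$. Now apply Thm.~\ref{thm:main}.
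\end{proof}

In particular, the derivatives of the potential in \cite[Prop.~4.1]{EP2}, which are $\pm q_i/\Delta$, give the relations over $\Z$. Evans and Pennig also suggested that the classical link between fusion rings and Grassmannians \cite{Ge} should survive for higher twists. Here is one form of such a link.

\begin{corollary}
Let $F$ be symmetric with $d \geq n$, and let $B = R(G)/(b_1, \dots, b_{n-1})$. Then $K^G_{n-1}(C^*\cE) \cong B[b_0^{-1}]$. The ring $B$ has a filtration with associated graded ring $H^*(\mathrm{Gr}_{n-1}(\C^{d-1});\Z)$. If
\[
	F = (\extp^{\rm top})^{\otimes (d-m)} \otimes (\extp^*)^{\otimes m} \quad \text{with } m<n\ ,
\]
then $b_0$ is invertible in $B$, and $K^G_{n-1}(C^*\cE)$ is free abelian of rank $\binom{d-1}{n-1}$.
\end{corollary}

\begin{proof}
The first claim holds because $F(\rho) = \prod_i F(t_i)$ equals $b_0^n$ in $B$.

Write $R(G) = \Z[e_1, \dots, e_{n-1}]$, where the elementary symmetric polynomial $e_i$ is given degree $i$. Let $\bar h_j$ be the polynomial obtained from $h_j$ by setting $e_n = 0$. Since $a_d = \pm 1$, the leading form of $q_i/\Delta = \sum_j a_j h_{i+j-n+1}$ is $\pm \bar h_{d-n+1+i}$. The forms $\bar h_{d-n+1}, \dots, \bar h_{d-1}$ are the regular sequence in the standard presentation of $H^*(\mathrm{Gr}_{n-1}(\C^{d-1});\Z)$. Being a regular sequence, they generate the ideal of all leading forms of elements of $(q_0/\Delta, \dots, q_{n-2}/\Delta)$. This proves the second claim, and shows that $B$ is free of rank $\binom{d-1}{n-1}$.

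In the last case $F(t) = \pm t^{d-m}(t-1)^m$. If $b_0$ vanished in a residue field of $B$, then $\prod_i (t-t_i)$ would divide $F(t)$ over that field. This is impossible, since the product has constant term $\pm 1$ and degree $n > m$.
\end{proof}

\begin{remark}
For the standard representation of $Sp(\ell)$ we have $e^\theta = t_1^2$ and $\psi_F(\theta^\vee) = F(t_1)/F(t_1^{-1})$. Put $x_i = t_i + t_i^{-1}$. Up to a unit, $y = Q(x_1)$, where $Q \in \Z[x]$ is defined by $Q(t+t^{-1}) = (F(t) - F(t^{-1}))/(t-t^{-1})$. The elements $1, x_1, \dots, x_1^{\ell-1}$ are part of an $R(G)$-basis of $R(\bT)$. So $J_F$ is generated by the $\ell$ coefficients of the remainder of $Q(x)$ modulo $\prod_i (x-x_i)$.
\end{remark}

\subsection{Fusion rings as complete intersections}
To pass from $J/J^2$ to $J$ for a general group we use two results from commutative algebra. In both, $B$ is a commutative Noetherian ring.
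\begin{enumerate}[(C1)]
\item (Mandal \cite{Ma}, extending Mohan Kumar \cite{MK}.) Let $I \subset B[X]$ be an ideal containing a monic polynomial. If the minimal number of generators of $I/I^2$ is at least $\dim(B[X]/I) + 2$, then it equals the minimal number of generators of $I$.
\item (Serre \cite{Sr}.) Let $I$ be a finitely generated $B$-module of projective dimension at most $1$ such that $\Ext^1_B(I,B)$ is cyclic. Then there is an exact sequence $0 \to B \to N \to I \to 0$ with $N$ projective.
\end{enumerate}

\begin{theorem} \label{thm:ci}
Let $(f,\psi)$ be a non-degenerate twisting datum such that $R/J$ is finitely generated as an abelian group. Then $J$ is generated by $\ell$ elements. In particular, this holds for $J_F$ whenever $c_F = 1$ and $K^G_\ell(C^*(\rho^*\cE))$ is a finitely generated group.
\end{theorem}

\begin{proof}
We may assume $J \neq R$. Let $I = J \cap R(G)$, so that $J = IR$. In $R/J$ the element $f^{-1}$ is integral over $\Z$, hence a polynomial in $f$. Therefore $R(G)/I = R/J$, and $f$ is invertible modulo $I$. By Prop.~\ref{prop:conormal}, the module $I/I^2 = J/J^2$ is free of rank $\ell$ over $R(G)/I$, and $I$ is a local complete intersection of height $\ell$. It suffices to find $\ell$ generators of $I$ in $R(G) \cong \Z[X_1, \dots, X_\ell]$.

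Let $\ell \geq 3$. Since $R(G)/I$ is finite over $\Z$, it has dimension at most $1$, and $I$ contains a monic polynomial in $X_\ell$. So (C1) applies.

Let $\ell = 2$ (for classical twists this case is due to Andersen \cite{An}). The local Koszul resolutions show that $I$ has projective dimension $1$ and that
\[
	\Ext^1(I,R(G)) \cong \Ext^2(R(G)/I,R(G)) \cong \Hom\big(\extp^2(I/I^2), R(G)/I\big) \cong R(G)/I\ .
\]
By (C2), $I$ is a quotient of a projective module of rank $2$. This module is free by the Quillen--Suslin theorem for polynomial rings over $\Z$ \cite{Qu}.

If $\ell = 1$, then $I$ is a locally principal ideal of the factorial ring $\Z[X_1]$, hence principal.
\end{proof}

\begin{corollary} \label{cor:Gepner}
For every compact, simple, simply-connected Lie group $G$ of rank $\ell$ and every level $k \geq 0$, the fusion ideal $I_k$ is generated by $\ell$ elements. Thus
\[
	R_k(LG) \cong \Z[\chi_{\omega_1}, \dots, \chi_{\omega_\ell}]/(g_1, \dots, g_\ell)
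\]
is a global complete intersection over $\Z$.
\end{corollary}

\begin{proof}
For the datum $(1,\psi_k)$, the module $M = \Z[P]$ is the permutation module of the action $(\lambda,w)\nu = w\nu + h\lambda^\flat$ of $\Waff$ on $P$. The subgroup $M^{s_i}$ is spanned by the sums $e^\nu + e^{s_i\nu}$ and by the $e^\nu$ with $s_i\nu = \nu$. The $s_i$ generate $\Waff$, and a weight with non-trivial stabiliser is conjugate to one fixed by some $s_i$. Hence $\sum_{i=0}^\ell M^{s_i}$ is spanned by
\[
	e^{\nu} - \det(w)\, e^{(\lambda,w)\nu} \qquad (\nu \in P,\ (\lambda,w) \in \Waff)
\]
together with the $e^\nu$ for which $\nu$ has non-trivial stabiliser. By \eqref{eqn:J}, the ideal $J$ is the image of this span under $D$. Since $D(e^{\nu+\varpi}) = \chi_\nu$, this is the standard description of $I_k$ by the shifted action of $\Waff$ at level $k + h^\vee$; see for instance the proof of \cite[Main Lemma~2.3]{D2}. So $J = I_k$.

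The group $R(G)/I_k$ is free on the finitely many dominant weights of level at most $k$, and the datum is non-degenerate by Lem.~\ref{lem:nondeg}. The claim follows from Thm.~\ref{thm:ci}.
\end{proof}

\end{document}
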